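\documentclass[a4paper,10pt,reqno,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,mathrsfs,enumitem}
\usepackage[left=3.5cm,right=3.5cm,top=3cm,bottom=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label={\rm(\alph*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Acal}{\mathscr{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\lebe}{\mathrm{L}}
\newcommand{\hold}{\mathrm{C}}
\newcommand{\ball}{\mathrm{B}}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Curl}{Curl}
\DeclareMathOperator{\Div}{Div}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
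\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}

\title[A short proof of the generalised KMS inequalities]
{A short proof of the Korn-Maxwell-Sobolev inequalities for general incompatibilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the two theorems in which \textsc{Gmeineder, Lewintan \& Neff} characterise the Korn-Maxwell-Sobolev inequalities for $p>1$, on full space and on bounded domains. Both inequalities are obtained from a left inverse of the joint symbol of the part map and the differential operator. On domains, this inverse is read off from one Taylor expansion in the frequency variable. As in the classical work of \textsc{Smith}, its kernel is supported in a cone. The proof needs no splitting of the field, no negative Sobolev spaces, no Ne\v{c}as-Lions lemma and no compactness argument, and it applies unchanged to domains with the cone condition.
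\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Korn-Maxwell-Sobolev inequalities}
Consider a bounded, connected Lipschitz domain $\Omega\subset\R^n$ and an exponent $1<q<\infty$. Coercivity in linear elasticity rests on the \emph{Korn inequalities of the first and second kind},
\begin{align}
\norm{\D u}_{\lebe^q(\Omega)}&\le c\,\norm{\sym\D u}_{\lebe^q(\Omega)},
&& u\in\hold_c^\infty(\Omega;\R^n),\tag{K1}\\
\min_{A\in\mathfrak{so}(n)}\norm{\D u-A}_{\lebe^q(\Omega)}&\le c\,\norm{\sym\D u}_{\lebe^q(\Omega)},
&& u\in\hold^\infty(\overline\Omega;\R^n).\tag{K2}
\end{align}
In gradient plasticity and in micromorphic models, the place of $\D u$ is taken by a matrix field $P$ which need not be a gradient. Any non-constant skew-symmetric field then violates both estimates. They are restored by adding a term which measures the incompatibility of $P$, for instance
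\begin{equation}\label{eq:model}
\min_{A\in\mathfrak{so}(n)}\norm{P-A}_{\lebe^{p^*}(\Omega)}
\le c\,\big(\norm{\sym P}_{\lebe^{p^*}(\Omega)}+\norm{\Curl P}_{\lebe^p(\Omega)}\big)
\end{equation}
with $1<p<n$ and $p^*\coloneqq\frac{np}{n-p}$. Such estimates are known as \emph{Korn-Maxwell-Sobolev} (KMS) \emph{inequalities}; see \cite{GmSp,LMN,LN,NPW}.

\subsection{Generalised incompatibilities}\label{sec:setup}
Throughout, $V,\widetilde V,W$ are finite dimensional real inner product spaces. The symmetric part is replaced by an arbitrary linear \emph{part map} $\Acal\colon V\to\widetilde V$, and $\Curl$ by an operator $\B$ of order $k\in\N$ with symbol $\B[\xi]$,
\[
\B=\sum_{|\alpha|=k}\B_\alpha\partial^\alpha,\qquad
\B[\xi]=\sum_{|\alpha|=k}\xi^\alpha\B_\alpha,\qquad \B_\alpha\colon V\to W\ \text{linear}.
\]
\textsc{Gmeineder, Lewintan \& Neff} \cite{GLN} determined all pairs $(\Acal,\B)$ which admit a KMS inequality. The inequality of the first kind holds precisely when $\ker\Acal\cap\ker\B[\xi]$ is trivial for all real $\xi\ne0$, and that of the second kind precisely when it is trivial for all complex $\xi\neq0$. These are Theorems~\ref{thm:A} and~\ref{thm:B} below, and our purpose is to prove them more simply.

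Both inequalities will come from an identity of the form
\begin{equation}\label{eq:inverse}
(1-\widehat\rho(\xi))\,\Id_V=a(\xi)\,\Acal+b(\xi)\,\B[\imag\xi],
\end{equation}
where $a$ and $b$ are Fourier multipliers of order $0$ and $-k$. On full space, linear algebra gives \eqref{eq:inverse} with $\rho=0$. On domains we allow a test function $\rho$, and in return the kernels of $a$ and $b$ can be supported in a prescribed finite cone. Full space multiplier estimates then apply wherever this cone fits into $\Omega$. What is left over is the mollification $\rho*P$, and this is close to its Taylor polynomial.

\subsection{Structure of the paper}
Section~\ref{sec:context} compares the argument with earlier ones and records where its ingredients come from. Section~\ref{sec:main} contains the theorems, their complete proofs and a by-product on partial boundary conditions. Two examples follow in Section~\ref{sec:examples}.

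\section*{Notation}
Balls are open, and $\ball_r(x)$ has centre $x$ and radius $r$. For sets $X,Y\subset\R^n$ we put $X-Y\coloneqq\{x-y\mid x\in X,\,y\in Y\}$. Linear maps are extended complex linearly when needed, and $\zeta\cdot x\coloneqq\sum_l\zeta_lx_l$ also for $\zeta\in\C^n$. The Fourier transform is $\widehat f(\xi)=\int f(x)e^{-\imag \xi\cdot x}\dif x$, so that $\widehat{\B P}=\B[\imag\xi]\widehat P$, and $T_mf\coloneqq\mathscr F^{-1}(m\widehat f\,)$. Constants $c>0$ may differ between occurrences but never depend on the field $P$.

\section{Context and previously known proofs}\label{sec:context}

\subsection{Contextualisation}
The proofs in \cite{GLN} decompose $P$ along $\ker\Acal\oplus(\ker\Acal)^\bot$ and estimate the first component through negative Sobolev norms. On domains, they quote \textsc{Smith}'s characterisation of $\C$-elliptic operators \cite{Smith70} and the higher order Ne\v{c}as-Lions lemma \cite{Necas}, which carries all of the analysis at the boundary. The resulting estimate has a lower order term. This is removed by contradiction, using weak compactness and the compact embedding of $\lebe^q$ into $\mathrm W^{-1,q}$. Necessity on full space is quoted from \textsc{Van Schaftingen} \cite{VS}.

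The subsequent papers \cite{GLVS,LS} extend the inequality of the first kind to $p=1$ and to constant rank operators. Related inequalities on domains, for operators of a single order, are proved by \textsc{Schiffer} \cite{Schiffer}, again from Ne\v{c}as' lemma, and by \textsc{Diening \& Gmeineder} \cite{DG}, who reach John domains by a chain decomposition. \textsc{Isett, Mao, Oh \& Tao} \cite{IMOT} obtain representation formulas and Korn-type inequalities for much more general systems, of mixed order and with variable coefficients, by solving augmented systems along curves.

\subsection{Sources of the present argument}
The closest earlier work is that of \textsc{Smith} \cite{Smith61,Smith70}, which builds on \textsc{Aronszajn} \cite{Aronszajn}. The idea of inserting the Nullstellensatz into a Sobolev-Calder\'on representation formula on a cone is his. As is pointed out in \cite{GLN}, his framework also contains the algebraic condition of Theorem~\ref{thm:B}. Lemma~\ref{lem:algebra} is his algebraic step, with the standard proof by minors (cf.\ \cite[\S7]{IMOT}). Formula \eqref{eq:taylor} is the Fourier transform of Sobolev's averaged Taylor formula, in the translation invariant form familiar from \textsc{Besov, Il'in \& Nikol'ski\u{\i}} \cite{BIN}. Versions on star-shaped domains are due to \textsc{Reshetnyak} \cite{Reshetnyak} and \textsc{Ka\l{}amajska} \cite{Kalamajska}. Local polynomials are matched as in \textsc{Dupont \& Scott} \cite{DS}. On full space, completing an operator by an algebraic map to an elliptic system is a known device; see e.g.\ \cite[\S2.1]{AA}. The test fields for necessity are of the usual types, cf.\ \cite[\S5]{VS} and \cite{Schiffer,Smith70}.

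We thus claim no novelty for the single ingredients. The contribution is an arrangement of them which makes three savings.
\begin{itemize}
\item[(i)] The pair $(\Acal,\B)$ is inverted as one system. Hence $\B$ never acts on a component of $P$ alone, and negative norms do not arise.
\item[(ii)] The cone kernels are translation invariant and are built on the Fourier side. No principal values, cancellation conditions or variable kernels have to be discussed, and the one-line bound \eqref{eq:symbol} does the work of the Ne\v{c}as-Lions lemma.
\item[(iii)] The kernels have compact support, so we may cut off $\Acal[P]$ and $\B P$ rather than $P$. No lower order term is created, and none has to be removed by compactness.
\end{itemize}
The gain is modest for Theorem~\ref{thm:A}, whose original proof is already short, and lies mainly in Theorem~\ref{thm:B}. We quote three textbook theorems: the Nullstellensatz, Mihlin's theorem and the Hardy-Littlewood-Sobolev inequality. None of them involves a domain. Their counterparts in \cite{GLN} are \textsc{Smith}'s lemma, Calder\'on-Zygmund estimates and Sobolev's embedding.

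\section{Main results}\label{sec:main}

\subsection{Reduced ellipticities and multipliers}
In the terminology of \cite{GLN}, $\B$ is \emph{reduced elliptic} relative to $\Acal$ if
\begin{equation}\label{eq:R}
\Acal[v]=0,\ \ \B[\xi]v=0\ \Longrightarrow\ v=0
\qquad\text{for all }\xi\in\R^n\setminus\{0\},\ v\in V,
\end{equation}
and \emph{reduced $\C$-elliptic} relative to $\Acal$ if
\begin{equation}\label{eq:C}
\Acal[v]=0,\ \ \B[\xi]v=0\ \Longrightarrow\ v=0
\qquad\text{for all }\xi\in\C^n\setminus\{0\},\ v\in V+\imag V.
\end{equation}
We say that a smooth, scalar or matrix-valued function $m$ on $\R^n\setminus\{0\}$ has \emph{order} $\sigma$ if $|\partial^\gamma m(\xi)|\le c_\gamma|\xi|^{\sigma-|\gamma|}$ for all $\gamma\in\N_0^n$. Smooth $\sigma$-homogeneous functions have order $\sigma$, and orders add under multiplication.

\begin{lemma}[Mihlin, Hardy-Littlewood-Sobolev]\label{lem:mult}
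Let $s\in\N_0$ and $1<p<\infty$ with $sp<n$. If $m$ has order $-s$, then
\[
\norm{T_mf}_{\lebe^{\frac{np}{n-sp}}(\R^n)}\le c\,\norm{f}_{\lebe^p(\R^n)}
\qquad\text{for all smooth, compactly supported } f.
\]
\end{lemma}
The case $s=0$ is Mihlin's theorem \cite[Ch.~IV, Thm.~3]{Stein}. For $s>0$, apply it to $|\xi|^sm$ and compose with the Riesz potential $T_{|\xi|^{-s}}$, which is bounded from $\lebe^p$ to $\lebe^{np/(n-sp)}$ by \cite[Ch.~V, Thm.~1]{Stein}.

\subsection{Generalised KMS inequalities of the first kind}
We begin on full space, writing out the norm of $\dot{\mathrm W}^{k-1,p^*}$ as $\norm{\D^{k-1}\cdot}_{\lebe^{p^*}}$.

\begin{theoremA}[{\cite[\S3.2]{GLN}}]\label{thm:A}
For $\Acal,\B$ as in Section~\ref{sec:setup} and $1<p<n$, these two statements are equivalent:
\begin{enumerate}
\item For some $c>0$, every $P\in\hold_c^\infty(\R^n;V)$ satisfies
\begin{equation}\label{eq:KMS1}\tag{KMS1}
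\norm{\D^{k-1}P}_{\lebe^{p^*}(\R^n)}\le
c\,\big(\norm{\D^{k-1}\Acal[P]}_{\lebe^{p^*}(\R^n)}+\norm{\B P}_{\lebe^p(\R^n)}\big).
\end{equation}
\item The reduced ellipticity condition \eqref{eq:R} holds.
\end{enumerate}
\end{theoremA}

\begin{proof}
Ad (b)$\Rightarrow$(a). By \eqref{eq:R}, the map $G(\xi)\coloneqq\Acal^*\Acal+|\xi|^{-2k}\B[\xi]^*\B[\xi]$ is positive definite for $\xi\ne0$. Hence \eqref{eq:inverse} holds with
\[
\rho=0,\qquad a=G^{-1}\Acal^*,\qquad b=\imag^{-k}|\xi|^{-2k}G^{-1}\B[\xi]^*,
\]
and $a,b$ are smooth and homogeneous of degree $0$ and $-k$. For $|\beta|=k-1$ we obtain
\[
\partial^\beta P=T_a(\partial^\beta\Acal[P])+T_{(\imag\xi)^\beta b}(\B P).
\]
The two multipliers have order $0$ and $-1$, so Lemma~\ref{lem:mult} gives \eqref{eq:KMS1}.

Ad (a)$\Rightarrow$(b). Suppose that $\Acal[v]=0$ and $\B[\xi]v=0$ with real $v,\xi\ne0$. After a rotation of coordinates we may take $\xi=e_1$, which means $\B_{(k,0,\dots,0)}v=0$. Fix $\varphi\in\hold_c^\infty(\R^n)\setminus\{0\}$ and put $P_\lambda(x)\coloneqq\varphi(\lambda x_1,x_2,\dots,x_n)v$ for $\lambda\ge1$. Then $\Acal[P_\lambda]=0$, and each term of $\B P_\lambda$ contains at most $k-1$ derivatives in $x_1$. Thus \eqref{eq:KMS1} yields
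\[
\lambda^{k-1-\frac1{p^*}}\norm{\partial_1^{k-1}\varphi}_{\lebe^{p^*}(\R^n)}\le c\,\lambda^{k-1-\frac1p}.
\]
Since $\partial_1^{k-1}\varphi\not\equiv0$ and $p^*>p$, this is false for large $\lambda$.
\end{proof}

\subsection{Generalised KMS inequalities of the second kind}
For a ball $H$ and an open set $\Omega$, define a compact cone and the open set of points at which it fits into $\Omega$:
\[
\Gamma_H\coloneqq\{ty\mid 0\le t\le1,\ y\in\overline H\},\qquad
\Omega_H\coloneqq\{x\in\Omega\mid x-\Gamma_H\subset\Omega\}.
\]
The only regularity of $\Omega$ that we use is the \emph{cone condition}:
\begin{equation}\label{eq:cone}
\text{there is $r>0$ such that each $x\in\Omega$ lies in $\Omega_{\ball_{4r}(h)}$ for some $h\in\R^n$.}
\end{equation}
Bounded Lipschitz domains satisfy \eqref{eq:cone}, since each of their points is the vertex of an interior cone of fixed height and aperture \cite[Ch.~4]{AF}.

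\begin{theoremA}[{\cite[\S3.3]{GLN}}]\label{thm:B}
Let $\Acal,\B$ be as in Section~\ref{sec:setup} and $j\in\{0,\dots,k-1\}$. For exponents $1<p<\frac{n}{k-j}$ and $1<q\le\frac{np}{n-(k-j)p}$, these two statements are equivalent:
\begin{enumerate}
\item There is a finite dimensional space $\K$ of $V$-valued polynomials with the following property. Every bounded, connected Lipschitz domain $\Omega\subset\R^n$ admits a constant $c>0$ such that all $P\in\hold^\infty(\overline\Omega;V)$ satisfy
\begin{equation}\label{eq:KMS2}\tag{KMS2}
\min_{\Pi\in\K}\norm{\D^j(P-\Pi)}_{\lebe^q(\Omega)}\le
c\,\big(\norm{\D^j\Acal[P]}_{\lebe^q(\Omega)}+\norm{\B P}_{\lebe^p(\Omega)}\big).
\end{equation}
\item The reduced $\C$-ellipticity condition \eqref{eq:C} holds.
\end{enumerate}
In this case one may take for $\K$ the space $\K_0$ of polynomials $\Pi$ with $\Acal[\Pi]=0$ and $\B\Pi=0$.
\end{theoremA}

The proof will give \eqref{eq:KMS2} on every bounded, connected open set with \eqref{eq:cone}. It rests on two lemmas, the first of which is algebraic. Recall Hilbert's Nullstellensatz: if $f\in\C[\xi_1,\dots,\xi_n]$ vanishes at all common complex zeros of an ideal $I$, then $I$ contains a power of $f$.

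\begin{lemma}\label{lem:algebra}
Assume \eqref{eq:C}. Then there are $N\ge k$ and homogeneous constant coefficient operators $\mathbb M_\alpha$ and $\mathbb L_\alpha$, of order $N$ and $N-k$, such that all smooth $V$-valued $P$ satisfy
\begin{equation}\label{eq:algebra}
\partial^\alpha P=\mathbb M_\alpha\Acal[P]+\mathbb L_\alpha\B P\qquad\text{for }|\alpha|=N.
\end{equation}
\end{lemma}

\begin{proof}
Fix bases and let $S(\xi)$ be the matrix formed by the rows of $\Acal$ and of $\B[\xi]$. The polynomials $f\in\C[\xi_1,\dots,\xi_n]$ with $f\,\Id_V=QS$ for some polynomial matrix $Q$ form an ideal $I$. If $S'$ consists of $\dim V$ rows of $S$, then $\det S'\in I$, because $\operatorname{adj}(S')S'=\det(S')\,\Id_V$. By \eqref{eq:C}, these minors have no common zero in $\C^n\setminus\{0\}$. Hence $I$ contains a power of each $\xi_l$, and so all monomials $\xi^\alpha$ of some degree $N\ge k$. In the identity $\xi^\alpha\Id_V=Q_\alpha(\xi)S(\xi)$, keep only the terms of degree $N$ and the real parts of their coefficients. This gives $\xi^\alpha\Id_V=\mathbb M_\alpha[\xi]\Acal+\mathbb L_\alpha[\xi]\B[\xi]$, which is \eqref{eq:algebra}.
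\end{proof}

The second lemma provides the left inverse.

\begin{lemma}\label{lem:inverse}
Assume \eqref{eq:algebra} and let $H$ be a ball. Then \eqref{eq:inverse} holds with a real $\rho\in\hold_c^\infty(H)$ and multipliers $a=\widehat{K}_1$ and $b=\widehat{K}_2$ of order $0$ and $-k$, where $K_1,K_2$ are distributions supported in $\Gamma_H$.
\end{lemma}

\begin{proof}
Choose a real $\theta\in\hold_c^\infty(H)$ with $\int\theta=1$ and put $\theta_\alpha(y)\coloneqq y^\alpha\theta(y)/\alpha!$. The function $F(t)\coloneqq\widehat\theta(t\xi)$ satisfies $\frac{(-1)^l}{l!}F^{(l)}(t)=\sum_{|\alpha|=l}(\imag\xi)^\alpha\widehat{\theta}_\alpha(t\xi)$. Taylor's formula for $F(0)=1$, expanded about $t=1$, therefore reads
\begin{equation}\label{eq:taylor}
1=\widehat\rho(\xi)+\sum_{|\alpha|=N}(\imag\xi)^\alpha m_\alpha(\xi),
\end{equation}
where
\[
\rho\coloneqq\sum_{|\alpha|<N}\partial^\alpha\theta_\alpha,\qquad
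m_\alpha(\xi)\coloneqq N\int_0^1t^{N-1}\,\widehat{\theta}_\alpha(t\xi)\dif t.
\]
Here $m_\alpha$ is the Fourier transform of the measure $\varphi\mapsto N\int_0^1t^{N-1}\int\theta_\alpha(y)\varphi(ty)\dif y\dif t$, which is supported in $\Gamma_H$. Moreover, $m_\alpha$ has order $-N$: as $\widehat{\theta}_\alpha$ is a Schwartz function,
\begin{equation}\label{eq:symbol}
|\partial^\gamma m_\alpha(\xi)|\le c_\gamma\int_0^\infty\frac{t^{N+|\gamma|-1}}{(1+t|\xi|)^{N+|\gamma|+1}}\dif t
=c_\gamma'\,|\xi|^{-N-|\gamma|}.
\end{equation}
Inserting the symbol of \eqref{eq:algebra} into \eqref{eq:taylor} gives \eqref{eq:inverse} with
\[
a\coloneqq\sum_{|\alpha|=N}m_\alpha\,\mathbb M_\alpha[\imag\xi],\qquad
b\coloneqq\sum_{|\alpha|=N}m_\alpha\,\mathbb L_\alpha[\imag\xi].
\]
These have order $0$ and $-k$. Their kernels are combinations of derivatives of the above measures, and so are supported in $\Gamma_H$.
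\end{proof}

We shall use two elementary facts. First, let $K$ be a distribution supported in $\Gamma_H$ and $f\in\hold^\infty(\Omega)$. Then $K*f(x)=\langle K,f(x-\cdot)\rangle$ is defined and smooth for $x\in\Omega_H$, it depends only on the values of $f$ near $x-\Gamma_H$, and derivatives may be put on either factor. Second, two seminorms on a finite dimensional space satisfy
\begin{equation}\label{eq:seminorm}
|\cdot|_1\le c\,|\cdot|_2\quad\text{provided that $|\cdot|_1$ vanishes wherever $|\cdot|_2$ does.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Ad (b)$\Rightarrow$(a). Let $\Omega$ be bounded, open and connected with \eqref{eq:cone}. Take $N$ from Lemma~\ref{lem:algebra}, let $\mathscr P$ be the space of $V$-valued polynomials of degree less than $N+j$, and write
\[
E(P)\coloneqq\norm{\D^j\Acal[P]}_{\lebe^q(\Omega)}+\norm{\B P}_{\lebe^p(\Omega)}.
\]

\emph{Step 1: $P$ is close to $\rho*P$.} Fix a ball $H$ and apply Lemma~\ref{lem:inverse}. In terms of kernels, \eqref{eq:inverse} says that $(\delta_0-\rho)\Id_V=K_1\Acal+\sum_{|\alpha|=k}(\partial^\alpha K_2)\B_\alpha$. Convolving with $\partial^\beta P$, where $|\beta|=j$, we get
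\[
\partial^\beta(P-\rho*P)=K_1*\partial^\beta\Acal[P]+(\partial^\beta K_2)*\B P\qquad\text{in }\Omega_H.
\]
Given a compact set $C\subset\Omega_H$, choose $\eta\in\hold_c^\infty(\Omega;[0,1])$ with $\eta=1$ near $C-\Gamma_H$. On $C$, the right-hand side equals
\[
T_a(\eta\,\partial^\beta\Acal[P])+T_{(\imag\xi)^\beta b}(\eta\,\B P).
\]
The multipliers have order $0$ and $j-k$. Lemma~\ref{lem:mult} thus bounds the first term in $\lebe^q$ and the second in $\lebe^{np/(n-(k-j)p)}$ by $cE(P)$, with $c$ independent of $C$. By H\"older's inequality and exhaustion of $\Omega_H$,
\begin{equation}\label{eq:step1}
\norm{\D^j(P-\rho*P)}_{\lebe^q(\Omega_H)}\le cE(P).
\end{equation}

\emph{Step 2: $\rho*P$ is close to a polynomial.} Let $B$ be a ball with $B-\overline H\subset\Omega$. Then $R\coloneqq\rho*P$ is defined on all of $B$, even if $B\not\subset\Omega$. Putting $\partial^\gamma$ on $\rho$ and using H\"older's inequality, we find
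\begin{equation}\label{eq:smooth}
|\partial^\gamma\D^j\Acal[R]|+|\partial^\gamma\B R|\le c_\gamma E(P)\qquad\text{in $B$, for all }\gamma\in\N_0^n.
\end{equation}
By \eqref{eq:algebra}, applied to $\partial^\beta R$ with $|\beta|=j$, it follows that $|\D^{N+j}R|\le cE(P)$ in $B$. Let $\Pi\in\mathscr P$ be the Taylor polynomial of $R$ of order $N+j-1$ at the centre of $B$. Then $|\D^j(R-\Pi)|\le cE(P)$ in $B$, and \eqref{eq:step1} gives
\begin{equation}\label{eq:local}
\norm{\D^j(P-\Pi)}_{\lebe^q(B\cap\Omega_H)}\le cE(P).
\end{equation}

\emph{Step 3: Matching the polynomials.} Finitely many of the sets $B\cap\Omega_H$ from Step~2 cover $\Omega$. Indeed, take $r$ from \eqref{eq:cone} and a lattice which meets every ball of radius $r$. For $x\in\Omega$ and its vector $h$ from \eqref{eq:cone}, choose balls $B\ni x$ and $H\ni h$ of radius $r$ centred at lattice points. Then $H\subset\ball_{2r}(h)$, so that $x\in B\cap\Omega_H$ and $B-\overline H\subset x-\ball_{4r}(h)\subset\Omega$. Since $\Omega$ is bounded, only finitely many pairs $(B,H)$ occur.

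Call these open sets $U_1,\dots,U_M$, and let $\Pi_1,\dots,\Pi_M$ be their polynomials. If $U_\mu\cap U_\nu\neq\emptyset$, then \eqref{eq:seminorm} on $\mathscr P$ and \eqref{eq:local} yield
\[
\norm{\D^j(\Pi_\mu-\Pi_\nu)}_{\lebe^q(\Omega)}\le c\,\norm{\D^j(\Pi_\mu-\Pi_\nu)}_{\lebe^q(U_\mu\cap U_\nu)}\le cE(P).
\]
As $\Omega$ is connected, every $U_\mu$ is joined to $U_1$ by a chain of such overlaps. Hence \eqref{eq:local} holds on each $U_\mu$ with the same polynomial $\Pi_1$, and so
\begin{equation}\label{eq:global}
\norm{\D^j(P-\Pi_1)}_{\lebe^q(\Omega)}\le cE(P).
\end{equation}
This proves (a) with $\K=\mathscr P$.

\emph{Step 4: Passing to $\K_0$.} By \eqref{eq:algebra} we have $\K_0\subset\mathscr P$. At the centre of the ball $B$ belonging to $U_1$, each derivative of $\D^j\Acal[\Pi_1]$ or $\B\Pi_1$ either vanishes or equals the same derivative of $\D^j\Acal[R]$ or $\B R$. Thus $E(\Pi_1)\le cE(P)$ by \eqref{eq:smooth}. In view of \eqref{eq:global}, it remains to show that
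\[
\min_{\Pi\in\K_0}\norm{\D^j(Q-\Pi)}_{\lebe^q(\Omega)}\le cE(Q)\qquad\text{for all }Q\in\mathscr P.
\]
This is an instance of \eqref{eq:seminorm}. Namely, let $E(Q)=0$ and obtain $\Pi$ from $Q$ by deleting the terms of degree less than $j$. Then $\D^j(Q-\Pi)=0$ and $\Acal[\Pi]=0$, and $\B\Pi=\B Q=0$ because $j<k$.

Ad (a)$\Rightarrow$(b). Suppose that $\Acal[v]=0$ and $\B[\zeta]v=0$ with complex $v,\zeta\ne0$. The real and imaginary parts of $P(x)\coloneqq e^{\zeta\cdot x}v$ are annihilated by $\Acal$ and $\B$. By \eqref{eq:KMS2} on the unit ball, $\D^jP$ is a polynomial there. This is impossible: if $\zeta_l\ne0$, then $\partial_l^mP=\zeta_l^mP\ne0$ for all $m\in\N$.
\end{proof}

\subsection{Implications for partial boundary conditions}
In \cite[\S3.4]{GLN}, condition \eqref{eq:C} with $k=1$ is used to prove a KMS inequality without correctors for fields which vanish on an arbitrary non-empty, relatively open part of the boundary. Whether \eqref{eq:C} is necessary for this is left open there. Cutting off the exponentials used above shows that it is. For the planar trace-free symmetric gradient, a counterexample of this kind is given in \cite{BNPS}, following \textsc{Pompe} \cite{Pompe}.

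\begin{proposition}
Let $1<p,q<\infty$ and $\Omega=\ball_1(0)$. If \eqref{eq:C} fails, then there is a non-empty, relatively open set $\Sigma\subset\partial\Omega$ such that no estimate
\[
\norm{P}_{\lebe^q(\Omega)}\le c\,\big(\norm{\Acal[P]}_{\lebe^q(\Omega)}+\norm{\B P}_{\lebe^p(\Omega)}\big)
\]
holds for all $P\in\hold^\infty(\overline\Omega;V)$ which vanish near $\Sigma$.
\end{proposition}

\begin{proof}
Let $\Acal[v]=0$ and $\B[\zeta]v=0$ with $v,\zeta\ne0$. Multiplying $\zeta$ by a complex number, we may assume that $\omega\coloneqq\operatorname{Re}\zeta$ is a unit vector. Put $\Sigma\coloneqq\{x\in\partial\Omega\mid\omega\cdot x<-\frac12\}$. Choose $\chi\in\hold^\infty(\R)$ with $\chi=0$ on $(-\infty,-\frac14]$ and $\chi=1$ on $[0,\infty)$. For $\lambda\ge1$, the field $P_\lambda(x)\coloneqq\chi(\omega\cdot x)e^{\lambda\zeta\cdot x}v$ vanishes near $\Sigma$ and has $\Acal[P_\lambda]=0$. Moreover, $\B P_\lambda=0$ where $\omega\cdot x>0$, and $|\B P_\lambda|\le c\lambda^k$ elsewhere. On the other hand, $|P_\lambda|\ge e^{\lambda/2}|v|$ where $\omega\cdot x\ge\frac12$. Applied to the real and imaginary parts of $P_\lambda$, the estimate would give $e^{\lambda/2}\le c\lambda^k$ for all $\lambda\ge1$, which is false.
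\end{proof}

\section{Examples: Two classical inequalities}\label{sec:examples}
The proof of \eqref{eq:KMS2} uses \eqref{eq:C} only through \eqref{eq:algebra}. For the following two pairs, with $V=\R^{n\times n}$, this identity can be written down with $N=1$. The Nullstellensatz is then not needed, $\rho=\theta$ is a plain mollifier, and \eqref{eq:taylor} is the fundamental theorem of calculus.

\subsection{The symmetric part and $\Curl$}
Write $S=\sym P$, and let $C_{abl}=\partial_aP_{lb}-\partial_bP_{la}$ be the components of the row-wise curl. Then
\[
\partial_lP_{ab}=\partial_lS_{ab}+\partial_bS_{al}-\partial_aS_{bl}-\tfrac12\,(C_{bla}+C_{lab}+C_{bal}).
\]
Hence $\K_0=\mathfrak{so}(n)$, and we obtain \eqref{eq:model}.

\subsection{The deviatoric part and $\Div$}
With $\dev P=P-\frac1n(\tr P)\,\Id$ and the row-wise divergence,
\[
\partial_lP=\partial_l\dev P+(\Div P-\Div\dev P)_l\,\Id.
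\]
Hence $\K_0=\R\,\Id$. For $1<p<n$ and every bounded, connected open set with \eqref{eq:cone}, we obtain the inequality of \cite[\S4.2]{GLN} (see also \cite{BNPS}):
\[
\min_{t\in\R}\norm{P-t\,\Id}_{\lebe^{p^*}(\Omega)}\le c\,\big(\norm{\dev P}_{\lebe^{p^*}(\Omega)}+\norm{\Div P}_{\lebe^p(\Omega)}\big).
\]

\end{document}
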